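\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{Multifractal volatility as a scaling limit of nearly unstable heavy tailed quadratic Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a price driven by a Hawkes process whose kernel has $L^1$ norm close or equal to one and a tail of order $x^{-(1+\alpha)}$, with $\alpha\in(0,1/2)$. A fraction $\eta$ of the feedback acts through squared price trends instead of the number of past trades. For every small enough $\eta$, we prove that the rescaled price converges in law to a continuous martingale. The limit is characterized by an equation which expresses its quadratic variation as a double stochastic integral of the martingale itself. For $\eta>0$, this quadratic variation is singular and has multifractal moments. To leading order in $\eta$, realized variance is log-normal, with the scaling of a zero Hurst parameter and intermittency coefficient $8\eta^2\alpha\tan(\pi\alpha)/\pi$. Multifractal volatility is thus obtained from self-excitation alone, with no cascade or exponential built into the microscopic model.
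\end{abstract}

\section{Introduction}

A Hawkes process $N$ counts events which make further events more likely \cite{hawkes}. Its intensity is
$$\lambda_t=\mu+\int_{(0,t)}\phi(t-s)\,dN_s,$$
with $\mu>0$ and $\phi\ge0$. When this model is fitted to financial data, $\|\phi\|_1$ comes out close to one and $\phi(x)$ decays like $x^{-(1+\alpha)}$ with $\alpha<1$, see \cite{hbb}. One would like to know which properties of volatility follow from these two facts.

For fixed $\|\phi\|_1<1$, the long time limit is deterministic at first order \cite{bdhm}. When $\|\phi\|_1$ tends to one and the tail is light, it is an integrated Cox-Ingersoll-Ross process \cite{jr15}. Jaisson and Rosenbaum \cite{jr16} treated heavy tails. For $\alpha>1/2$ they obtained a fractional square-root process with Hurst parameter $H=\alpha-1/2$, and so a microscopic explanation of the roughness measured in \cite{gjr}. This limit is now well understood. It is unique in law \cite{alp,er} but not pathwise \cite{huber,neuman}, the intensities converge to it under further assumptions \cite{hxz}, and the case $\alpha\le1/2$ is covered by \cite{aj,jusselin}.

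Three features of the data remain unexplained by this theory. First, realized volatility is nearly log-normal \cite{gjr}, whereas the fractional square-root process has an atom at zero \cite{bj,fgw}. Second, $H$ is close to zero \cite{gjr,wmb}. This requires $\alpha$ to lie just above $1/2$, while the estimates in \cite{bb,hbb} are below $1/2$. Third, the moments of price increments scale with exponents which are not linear in their order. Multifractal models \cite{bdm,mfc} reproduce these features by postulating a multiplicative cascade, such as the Gaussian multiplicative chaos of Kahane \cite{kahane}. They do not say where the cascade comes from.

A candidate mechanism is that traders react to past trends over many horizons \cite{zl}. Borland and Bouchaud \cite{bb} studied a discrete time model of this kind, the closest ancestor of ours, and observed apparent multifractal scaling in simulations. Blanc, Donier and Bouchaud \cite{bdb} introduced the corresponding point processes under the name of quadratic Hawkes processes. Dandapani, Jusselin and Rosenbaum \cite{djr} derived scaling limits when there is a single trend with a macroscopic horizon. The volatility they obtain in the heavy tailed case is again rough, with $H=\alpha-1/2$. Other constructions are based on an exponential nonlinearity: see \cite{fs} for a numerical study and \cite{hhwx} for a derivation of rough log-normal models from a Poisson order flow.

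We add one parameter to the model of \cite{jr16}: at every horizon, a fraction $\eta$ of the feedback goes through the squared trend. Our main result is that, for every $\alpha\in(0,1/2)$ and every small fixed $\eta>0$, the rescaled price converges in law to a continuous martingale whose volatility is multifractal. Moreover, realized variance becomes log-normal as $\eta$ tends to zero. To our knowledge, this is the first proof that a self-exciting point process has a scaling limit of this type. No tuning of $\alpha$ is involved. The limit behaves as a model with $H=0$ on the whole range $(0,1/2)$, and $\alpha$ only affects the strength of the intermittency.

The main difficulty is the uniqueness of the limit. Its quadratic variation is singular, so it solves no Brownian stochastic differential equation in calendar time, and the Riccati equations of the affine theory are not available. We construct instead a random dual, in the spirit of the random coefficient representation of ARCH models \cite{sentana,tsay}, and use it in a Lindeberg replacement over time blocks. Block replacement arguments were used for the critical stochastic heat flow by Caravenna, Sun and Zygouras \cite{csz} and by Tsai \cite{tsai}, and we borrow this idea from them.

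Section \ref{assumpt} describes the model and the heuristics. The results are stated in Section \ref{main} and proved in Section \ref{proofs}. An appendix collects estimates on the kernels.

\section{Assumptions and intuitions for the results}\label{assumpt}

For each observation scale $T\ge2$, the price $S^T$ starts at zero and jumps by $+1$ or $-1$, each with intensity $\lambda^T_t/2$. The process $N^T$ counts the jumps, and
\begin{equation}\label{model}
\lambda^T_t=\mu_T+a_T\int_0^\infty\Big[(1-\eta)\int_{(0,t)}e^{-2y(t-s)}dN^T_s+\eta\Big(\int_{(0,t)}e^{-y(t-s)}dS^T_s\Big)^2\Big]\nu(dy).
\end{equation}
Here $\nu(dy)$ is the weight of the traders with horizon $1/y$. They respond to a mixture of two estimators of recent variance: a weighted number of trades and a squared trend. The parameter $\eta\in[0,1/2]$ does not depend on $T$.

\begin{assumption}\label{h1}
The measure $\nu$ is finite, and $\phi(x)=\int_0^\infty e^{-2yx}\nu(dy)$ satisfies $\|\phi\|_1=1$ and $x^{1+\alpha}\phi(x)\to K$ as $x\to\infty$, for some $K>0$ and $\alpha\in(0,1/2)$.
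\end{assumption}

An example is $\phi(x)=\alpha(1+x)^{-1-\alpha}$. We set $\delta=K\Gamma(1-\alpha)/\alpha$.

\begin{assumption}\label{h2}
We have $0<a_T\le1$, $T^\alpha(1-a_T)\to\kappa\delta$ for some $\kappa\ge0$, and $\inf_TT^\alpha\mu_T>0$.
\end{assumption}

In particular we may take $a_T=1$ and $\mu_T=\mu$, and so observe a single process on longer and longer intervals. The process does not explode, see Lemma \ref{noexp}. Expanding the square in \eqref{model} gives
\begin{equation}\label{expanded}
\lambda^T_t=\mu_T+a_T\int_{(0,t)}\phi(t-s)dN^T_s+2\eta a_T\iint_{u<s<t}\phi\Big(t-s+\frac{s-u}2\Big)dS^T_u\,dS^T_s .
\end{equation}
For $\eta=0$ this is a linear Hawkes process. The additional term is centered, so the mean intensity does not depend on $\eta$.

For $t\in[0,1]$ we put
$$n_T=\delta^{-1}\mu_TT^{1+\alpha},\qquad P^T_t=\frac{S^T_{tT}}{\sqrt{n_T}},\qquad X^T_t=\frac{N^T_{tT}}{n_T}=[P^T,P^T]_t .$$
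The increment of $X^T$ over an interval $I$ is written $X^T(I)$. Let $\psi^T=\sum_{j\ge1}(a_T\phi)^{*j}$ and $\Psi^T(x)=\delta T^{-\alpha}(1+\int_0^{Tx}\psi^T)$. Define
$$G^T(x,r)=Ta_T\Big(\phi(Tx+Tr)+\int_0^{Tx}\psi^T(Tx-z)\phi(z+Tr)dz\Big)$$
for $x>0$, $G^T(x,r)=0$ for $x\le0$, and $G^T_I(s,r)=\int_IG^T(v-s,r)dv$. We write $dN^T=\lambda^Tdt+dM^T$ in the second term of \eqref{expanded} and solve the resulting renewal equation path by path. This yields
\begin{equation}\label{prelimit}
X^T(I)=\int_I\Psi^T+R^T(I)+2\eta\iint_{u<s}G^T_I\Big(s,\frac{s-u}2\Big)dP^T_u\,dP^T_s,
\end{equation}
where$$R^T(I)=\frac1{n_T}\int_0^1\big(\one_I(s)+G^T_I(s,0)\big)dM^T_{sT}.$$

The rest of this section is heuristic. The term $R^T$ is the source of randomness in \cite{jr16}, where $\mu_T$ is of order $T^{\alpha-1}$. Under Assumption \ref{h2} it vanishes in the limit. The last term of \eqref{prelimit} is quadratic in $P^T$, like $X^T$, and survives. When $\kappa=0$, the kernel $G^T$ tends to
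\begin{equation}\label{G0}
G_0(x,r)=\frac{\sin\pi\alpha}{\pi}\,\frac{x^\alpha}{r^\alpha(x+r)} .
\end{equation}
This function is homogeneous of degree $-1$ whatever the value of $\alpha$, because the exponent of the resolvent compensates that of $\phi$.

Now let $\xi_t(v)$ be the forecast at time $t$ of the variance at time $v$, and suppose that the variance near $v$ is roughly equal to $\xi_t(v)$. The martingale $t\mapsto\xi_t(v)$ then has average variance rate
$$4\eta^2\xi_t(v)^2\int_0^\infty G_0(v-t,w/2)^2dw=\frac{\gamma\,\xi_t(v)^2}{v-t},$$
where
\begin{equation}\label{gamma}
\gamma=8\eta^2\,\frac{\sin^2\pi\alpha}{\pi^2}\int_0^\infty\frac{z^{-2\alpha}}{(1+z)^2}dz=\frac{8\alpha\tan(\pi\alpha)}{\pi}\,\eta^2 .
\end{equation}
So $\xi_t(v)$ should resemble a geometric Brownian motion in the time $\log(1/(v-t))$. This is the behavior of a log-normal cascade.

\section{Main results}\label{main}

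We first introduce the limiting kernel, then state the convergence theorem, and finally describe the volatility of the limit.

\subsection{The kernel $G$}

Let $\psi(x)=x^{\alpha-1}E_{\alpha,\alpha}(-\kappa x^\alpha)$, where $E_{\alpha,\alpha}$ is the Mittag-Leffler function. Its Laplace transform is $1/(\kappa+z^\alpha)$. Let $\phi_*(x)=\alpha x^{-1-\alpha}/\Gamma(1-\alpha)$, so that $\phi_*(x)=\int_0^\infty e^{-2yx}\nu_*(dy)$ with $\nu_*(dy)$ proportional to $y^\alpha dy$. For $x>0$ we define
$$\Psi(x)=\int_0^x\psi,\qquad e_y(x)=\int_0^x\psi(x-z)e^{-2yz}dz,$$
$$G(x,r)=\int_0^x\psi(x-z)\phi_*(z+r)dz=\int_0^\infty e^{-2yr}e_y(x)\,\nu_*(dy).$$
We set $G(x,r)=0$ for $x\le0$ and $G_I(s,r)=\int_IG(v-s,r)dv$. The following facts are proved in the appendix.

\begin{proposition}\label{kernel}
(i) We have $G\le G_0\le r^{-\alpha}(x+r)^{\alpha-1}$, with $G=G_0$ if $\kappa=0$. As $x\to0$, $G/G_0\to1$ uniformly in $r$.

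\noindent (ii) For positive $x,h,r$,
\begin{align*}
G(x+h,r)&=G(x,h+r)+\int_0^hG(w,r)G(x,h-w)dw,\\
\Psi(x+h)&=\Psi(x)+\int_0^h\Psi(w)G(x,h-w)dw .
\end{align*}
(iii) Uniformly in $y\ge0$, the ratio $e_y(x')/e_y(x)$ is bounded for $x/2\le x'\le x\le1$, and tends to one as $x\to0$ and $x'/x\to1$.
\end{proposition}

\subsection{The limiting behavior of the price}

The limit will be a continuous martingale $P$ on $[0,1]$, started at zero, whose quadratic variation $X$ satisfies, for every interval $I$,
\begin{equation}\label{E}
X(I)=\int_I\Psi+2\eta\iint_{u<s}G_I\Big(s,\frac{s-u}2\Big)dP_u\,dP_s .
\end{equation}
The kernel is singular at $u=s$, so we specify the meaning of the integral. Processes are extended by zero to negative times. Let $k(s,r)$ be non-negative and non-increasing in $r$. For dyadic $r\in\{1,1/2,1/4,\dots\}$, set
$$\I_r(k)=\int_0^1\Big(\int_{(s-4r,s-2r]}k\Big(s,\frac{s-u}2\Big)dP_u\Big)dP_s,\qquad \I(k)=\sum_r\I_r(k).$$
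The inner integral is defined path by path, through integration by parts. The double integral in \eqref{E} is $\I(G_I)$. Throughout the paper,
$$\theta=\frac{1-2\alpha}6 .$$
A \emph{solution} of \eqref{E} is required to satisfy
\begin{equation}\label{morrey}
\sup_I\ |I|^{\theta-1}\|X(I)\|_2<\infty,
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. The series $\I(G_I)$ then converges in $L^2$, by Lemma \ref{local} below.

\begin{theorem}\label{conv}
Under Assumptions \ref{h1} and \ref{h2}, there is $\eta_0>0$, depending only on $\phi$, such that the following holds for $\eta\le\eta_0$. Equation \eqref{E} has a solution $(P,X)$, this solution is unique in law, and $(P^T,X^T)$ converges in law to $(P,X)$ for the Skorohod topology.
\end{theorem}

\subsection{The limiting volatility}

Let $(P,X)$ be the limit in Theorem \ref{conv}. The mean of $dX$ is the measure $\Psi(v)dv$, but there is no spot volatility.

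\begin{theorem}\label{sing}
If $0<\eta\le\eta_0$, then almost surely $X$ is strictly increasing and $dX$ is singular with respect to Lebesgue measure.
\end{theorem}

We therefore consider realized variance over windows of length $\ell$. Fix $v\in(0,1]$, set
$$Y_\ell=\frac{X_v-X_{v-\ell}}{\ell\,\Psi(v)},$$
and recall the constant $\gamma$ of \eqref{gamma}.

\begin{theorem}\label{multi}
Let $q\ge2$.

\noindent (i) For every $\varepsilon>0$ there are $\eta_1,\ell_1>0$ such that, for all $\eta\le\eta_1$ and all $\ell\le\ell_1$,
$$\Big|\log\E[Y_\ell^q]-\frac{q(q-1)}2\,\gamma\log\frac1\ell\Big|\le\varepsilon\Big(1+\gamma\log\frac1\ell\Big).$$
(ii) If $\kappa=0$ and $\eta$ is small enough, depending on $q$, there is an exponent $\zeta(q)$, independent of $v$, such that as $\ell\to0$,
$$\E\big[(X_v-X_{v-\ell})^q\big]=\ell^{\zeta(q)+o(1)},\qquad \E\big[|P_v-P_{v-\ell}|^{2q}\big]=\ell^{\zeta(q)+o(1)} .$$
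As $\eta\to0$,
$$\zeta(q)=q-\frac\gamma2\,q(q-1)+o(\gamma).$$
\end{theorem}

\begin{corollary}\label{lognormal}
If $\eta$ and $\ell$ tend to zero with $\gamma\log(1/\ell)\to\sigma^2<\infty$, then $\log Y_\ell$ converges in law to a Gaussian variable with mean $-\sigma^2/2$ and variance $\sigma^2$.
\end{corollary}

\subsection{Discussion}

\noindent $\bullet$ The parabola in Theorem \ref{multi} is that of the multifractal random walk \cite{bdm}. A logarithm of realized variance whose variance grows like $\log(1/\ell)$ corresponds to the limit $H\to0$ of fractional models, see \cite{nr,wmb}.

\medskip\noindent $\bullet$ In the multifractal random walk, the cascade is independent of the Brownian motion driving the price. In \eqref{E} there is no separate volatility noise. The clock $X$ is a polynomial of degree two in past price increments, as in the microscopic model.

\medskip\noindent $\bullet$ The limit depends only on $\alpha$, $\kappa$ and $\eta$. The baseline $\mu_T$ and the shape of $\phi$ at short lags leave no trace in it.

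\medskip\noindent $\bullet$ The coefficient $\gamma$ diverges as $\alpha$ increases to $1/2$. For $\alpha\ge1/2$ the kernel of \eqref{E} is no longer square integrable near the diagonal. Our range of exponents thus ends where the rough diffusions of \cite{jr16} begin.

\medskip\noindent $\bullet$ The proof of uniqueness also gives a way to approximate the limit: the conditionally Gaussian scheme of Section \ref{secscheme} converges to $P$ in finite-dimensional distributions.

\medskip\noindent $\bullet$ Several questions remain open. We do not determine the largest admissible $\eta$. We compute $\zeta(q)$ only to leading order in $\eta$, and only for $q\ge2$. Finally, we do not treat baselines so small that the term $R^T$ contributes to the limit.

\section{Proofs}\label{proofs}

The letter $c$ stands for a finite constant whose value may change at each occurrence. It never depends on $T$, on $\eta$, or on the step $\Delta$ introduced below. The constants which restrict $\eta_0$ depend only on $\phi$. We abbreviate the Burkholder-Davis-Gundy inequality as BDG.

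\subsection{Estimates for double integrals}

In this subsection, $p\ge2$ and $P$ is a martingale, possibly with jumps, with $X=[P,P]$. The kernel $k(s,r)$ vanishes for $s$ outside an interval $J_0\subset(0,1]$. Let $\D_r$ be the partition of $J_0$ by the multiples of $r$. For $J\in\D_r$, set $J^*=(\sup J-5r,\sup J]$ and let $\omega(J)$ be the oscillation of $P$ on $J^*$. Since $k$ is monotone in its second argument, integration by parts gives
\begin{equation}\label{osc}
\Big|\int_{(s-4r,s-2r]}k\Big(s,\frac{s-u}2\Big)dP_u\Big|\le k(s,r)\,\omega(J),\qquad s\in J .
\end{equation}

\begin{lemma}\label{double}
We have
$$\|\I_r(k)\|_p^2\le c\sum_{J\in\D_r}\sup_{s\in J}k(s,r)^2\,\|X(J)\|_p\|X(J^*)\|_p .$$
\end{lemma}

\begin{proof}
By BDG and \eqref{osc}, the left side is at most $c\|\sum_J\sup_{s\in J}k(s,r)^2\omega(J)^2X(J)\|_{p/2}$. We apply the Minkowski and Cauchy-Schwarz inequalities, and then BDG in the form $\|\omega(J)\|_{2p}^2\le c\|X(J^*)\|_p$.
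\end{proof}

For an interval $I$ of length $\ell$, put
$$\overline G_I(s,r)=\ell\, r^{-\alpha}\big(\ell+r+\mathrm{dist}(s,I)\big)^{\alpha-1}.$$
Proposition \ref{kernel}(i) gives $G_I\le c\overline G_I$. Since $2-2\alpha>1$ and $1-2\alpha=6\theta$, comparison with an integral shows that
\begin{equation}\label{schur}
\sum_{J\in\D_r}\sup_{s\in J}\overline G_I(s,r)^2\le c\,\frac{\ell^2}{r^2}\Big(1\wedge\frac r\ell\Big)^{6\theta},\qquad
\sum_{I}\sup_{s\in J}\overline G_I(s,r)^2\le c\,\frac{\ell}{r}\Big(1\wedge\frac r\ell\Big)^{6\theta}.
\end{equation}
In the second sum, $J\in\D_r$ is fixed and $I$ runs over the dyadic intervals of length $\ell$.

\begin{lemma}\label{local}
Let $|I|=\ell\le h$, $|J_0|\le h$ and $k\le c\overline G_I$. Assume that $\|X(J)\|_p\le\Lambda|J|(1\vee h/|J|)^\theta$ for every interval $J$ with right end in $J_0$. Then
$$\|\I_r(k)\|_p\le c\Lambda\ell\Big(\frac hr\Big)^\theta\Big(1\wedge\frac r\ell\Big)^{3\theta},\qquad\sum_r\|\I_r(k)\|_p\le c\Lambda\ell\Big(\frac h\ell\Big)^\theta .$$
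The same bounds, divided by $\ell$, hold if $k(s,r)\le G(v-s,r)\one_{s\le v-\ell}$ for some $v$.
\end{lemma}

\begin{proof}
For $r\le h$, combine Lemma \ref{double} with \eqref{schur}. For $r>h$, the partition has at most two elements, and $k\le c\ell/r$, $\|X(J)\|_p\le\Lambda h$, $\|X(J^*)\|_p\le5\Lambda r$. This gives the bound $c\Lambda\ell(h/r)^{1/2}$, which is enough. The second inequality follows by summing over dyadic $r$. In the last case, $\ell k\le c\overline G_{(v-\ell,v]}$.
\end{proof}

The stochastic Fubini theorem applies to each $\I_r$. Whenever we use it for $\I$, the passage to the sum over $r$ is justified by Lemma \ref{local} and dominated convergence.

\subsection{Proof of tightness and existence in Theorem \ref{conv}}

Let $r_T$ be the dyadic number in $[1/T,2/T)$.

\begin{lemma}\label{moments}
For $p\ge2$ and $\eta$ small enough, depending on $p$ and $\phi$, we have $\|X^T(I)\|_p\le c|I|^{1-\theta}$ whenever $|I|\ge r_T$.
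\end{lemma}

\begin{proof}
Let $\Lambda$ be the best constant for a given $T$. It is finite by Lemma \ref{noexp}. We bound the three terms of \eqref{prelimit}, with $\ell=|I|$, using Lemma \ref{GT}. The first is at most $c\ell$.

In the double integral, we attach all the lags $s-u\in(0,4r_T)$ to the term $r=r_T$. Since $G^T_I(s,0)\le c\overline G_I(s,r_T)$, the proofs of Lemmas \ref{double} and \ref{local} apply with $h=1$, and they involve only intervals of length at least $r_T$. The third term thus has norm at most $c\eta\Lambda\ell^{1-\theta}$.

Finally, $\one_I(s)+G^T_I(s,0)\le c\overline G_I(s,r_T)$, $[M^T,M^T]=N^T$ and $1/n_T\le cr_T$. By BDG and \eqref{schur},
\begin{equation}\label{rest}
\|R^T(I)\|_p\le c\Big(r_T\cdot\Lambda r_T^{1-\theta}\cdot\frac{\ell^2}{r_T^2}\Big(\frac{r_T}\ell\Big)^{6\theta}\Big)^{1/2}\le c\sqrt\Lambda\,\ell^{1-\theta}\Big(\frac{r_T}\ell\Big)^{2\theta}.
\end{equation}
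Hence $\Lambda\le c+c\sqrt\Lambda+c\eta\Lambda$, which bounds $\Lambda$ for small $\eta$.
\end{proof}

Take $p=2$. The largest increment of $X^T$ over the dyadic intervals of length $r\ge r_T$ has second moment at most $cr^{1-2\theta}$. As $X^T$ is increasing, it is $C$-tight. So is the predictable bracket of $P^T$, which differs from $X^T$ by a martingale of variance at most $c/n_T$. The jumps of $P^T$ tend to zero uniformly. By Theorem VI.4.13 and Section VI.6 of \cite{js}, the pair $(P^T,X^T)$ is $C$-tight, and each limit point $(P,X)$ consists of a continuous martingale and its quadratic variation. Fatou's lemma gives \eqref{morrey}.

We now pass to the limit in \eqref{prelimit} along a convergent subsequence. We have $\Psi^T\to\Psi$, and $R^T(I)\to0$ by \eqref{rest}. Fix a dyadic $r_1$. The terms $r<r_1$ of the double integral have total $L^2$ norm at most $c_Ir_1^{2\theta}$, both uniformly in $T$ and for the limit. The other terms add up to the stochastic integral of
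$$s\mapsto\int_{(0,s-2r_1]}G^T_I\Big(s,\frac{s-u}2\Big)dP^T_u .$$
On this range the kernels are monotone in $u$ and converge uniformly, by Lemma \ref{GT}. So the integrand converges uniformly whenever the paths converge uniformly to a continuous path. Theorem VI.6.22 of \cite{js} gives the joint convergence of the stochastic integrals. Letting $r_1\to0$, we see that $(P,X)$ solves \eqref{E}.

\subsection{Forward variance and a Gaussian scheme}\label{secscheme}

It is convenient to allow a delay in \eqref{E}. Fix a dyadic step $\Delta$ and a multiple $t_0$ of $\Delta$. Put $\bar s=s$ if $s\le t_0$ and $\bar s=\Delta\lceil s/\Delta\rceil$ otherwise, and set
$$g_v(s,r)=G(v-\bar s,\bar s-s+r).$$
This kernel is non-increasing in $r$, and $g_v(s,r)\le G(v-s,r)$ by Proposition \ref{kernel}(ii). The delayed equation is
\begin{equation}\label{Eg}
X(I)=\int_I\Psi+2\eta\,\I\Big(\int_Ig_v\,dv\Big).
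\end{equation}
For $t_0=1$ it is \eqref{E}. The forward variance is defined, for $t<v$, by
$$\xi_t(v)=\Psi(v)+2\eta\,\I(g_v\one_{s\le t}).$$
It is a continuous martingale in $t$, and \eqref{Eg} gives $\E[X(I)|\F_t]=\int_I\xi_t$ for $I\subset(t,1]$. With $Z^y_t=\int_0^te^{-y(t-s)}dP_s$, we also define
\begin{equation}\label{Q}
Q_t(v)=\Psi(v-t)+(1-\eta)\int_0^tG(v-t,t-s)dX_s+\eta\int_0^\infty(Z^y_t)^2e_y(v-t)\,\nu_*(dy).
\end{equation}

\begin{lemma}\label{positive}
Suppose that $t\le t_0$ or that $t$ is a multiple of $\Delta$. If \eqref{morrey} and \eqref{Eg} hold on $[0,t]$, then $\xi_t(v)=Q_t(v)$ for $v>t$.
\end{lemma}

\begin{proof}
It\^o's formula gives $(Z_t^y)^2=\int_0^te^{-2y(t-s)}dX_s+2\I(e^{-2y(t-s+r)}\one_{s\le t})$. We integrate against $e_y(v-t)\nu_*(dy)$ over $y\le n$ and let $n\to\infty$. The kernels involved are dominated by $G(v-s,r)\one_{s\le t}$, so
$$Q_t(v)=\Psi(v-t)+\int_0^tG(v-t,t-w)dX_w+2\eta\,\I\big(G(v-t,t-s+r)\one_{s\le t}\big).$$
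The function $w\mapsto G(v-t,t-w)$ is a mixture of indicators of intervals $(t-z,t]$. The mixing measure integrates $(z\wedge1)^{1-\theta}$, since $\alpha<1-\theta$. We may therefore use \eqref{Eg} to write the second term as
$$\int_0^tG(v-t,t-w)\Psi(w)dw+2\eta\,\I\Big(\int_0^tG(v-t,t-w)\,g_w\,dw\Big).$$
Since $\bar s\le t$ for $s\le t$, the two identities of Proposition \ref{kernel}(ii) turn the total into $\xi_t(v)$.
\end{proof}

Given a path on $[0,t_0]$, the \emph{scheme} extends it as follows. For $t=t_0,t_0+\Delta,\dots$, we set
$$dP_v=\sqrt{Q_t(v)}\,dW_v,\qquad v\in(t,t+\Delta],$$
where $W$ is an independent Brownian motion. The scheme started at $t_0=0$ is denoted by $P^\Delta$.

Suppose that the initial path solves \eqref{E} on $[0,t_0]$. Then the extension satisfies \eqref{morrey} and \eqref{Eg} on $[0,1]$. Indeed, if it does so up to a grid time $t$, Lemma \ref{positive} gives \eqref{Eg} up to $t+\Delta$, because $g_v(s,\cdot)=0$ for $s>t$ and $v\le t+\Delta$. The right side of \eqref{Eg} then involves only the path on $[0,t]$, so Lemma \ref{local} gives \eqref{morrey} up to $t+\Delta$. By the same lemma, the supremum $\Lambda$ in \eqref{morrey} satisfies $\Lambda\le\Psi(1)+c\eta\Lambda$. Thus, for small $\eta$,
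\begin{equation}\label{unif}
\|X(I)\|_p\le c|I|^{1-\theta},\qquad\|\xi_t(v)-\Psi(v)\|_p\le c\eta(v-t)^{-\theta},
\end{equation}
with $p=2$, uniformly in $\Delta$ and $t_0$. For any given $p>2$ and $\eta$ small enough, \eqref{unif} also holds for $P^\Delta$, by the same argument, and for the limit points of $P^T$, by Lemma \ref{moments}.

We also need the \emph{impulse scheme}. Its initial path is constant on $[0,t_0]$ except for a unit jump at time $t_0-r_0$, and the term $\Psi(v-t)$ is removed from \eqref{Q}. From now on
$$\beta=\alpha+\theta=\tfrac12-2\theta .$$

\begin{lemma}\label{impulse}
For small $\eta$, the impulse scheme satisfies $\|X((t_0,1])\|_2\le cr_0^{-\beta}$.
\end{lemma}

\begin{proof}
The preceding induction shows that \eqref{morrey} and \eqref{Eg} hold for $I\subset J_0=(t_0,1]$, with $\Psi(v)$ replaced by $G(v-t_0,r_0)$. In particular
$$\Lambda=\sup_r\ r^{-\beta}\Big(\sum_{J\in\D_r}\|X(J)\|_2^2\Big)^{1/2}$$
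is finite, because $\beta<1/2-\theta$. Lemma \ref{double} still applies if we count the jump as a unit atom of $X$. This atom lies in at most six of the intervals $J^*$, and in none if $5r<r_0$. Hence
$$\sum_{J\in\D_r}\|X(J)\|_2\|X(J^*)\|_2\le c\,r^{2\beta}(\Lambda+r_0^{-\beta})^2 .$$
We now apply the second inequality of \eqref{schur}, both to the double integrals and to the means $G_I(t_0,r_0)$. With $w(z)=z^{2\theta}\wedge z^{-\theta}$, Minkowski's inequality gives
$$\ell^{-\beta}\Big(\sum_{I\in\D_\ell}\|X(I)\|_2^2\Big)^{1/2}\le c\,r_0^{-\beta}w(\ell/r_0)+c\eta\,(\Lambda+r_0^{-\beta})\sum_rw(\ell/r).$$
Therefore $\Lambda\le cr_0^{-\beta}+c\eta\Lambda$. It remains to take $r=1$ in the definition of $\Lambda$.
\end{proof}

\subsection{Proof of uniqueness in Theorem \ref{conv}}

Let $f$ be a step function on $[0,1]$. We will show that every solution $P$ satisfies
\begin{equation}\label{goal}
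\E\big[e^{i\int_0^1fdP}\big]=\lim_{\Delta\to0}\E\big[e^{i\int_0^1fdP^\Delta}\big].
\end{equation}
This determines the law of $P$, and so completes the proof of Theorem \ref{conv}. The first step is a duality for the scheme. Below, $\mathcal N$ is an independent standard Gaussian variable.

\begin{lemma}\label{dual}
For each grid time $t$ there are random functions $A$ and $B\ge0$ on $[0,t)$, and a random variable $C\ge0$, whose law does not depend on the path on $[0,t]$ and which have the following property. If $P$ follows the scheme after $t$ and is independent of $(A,B,C)$, then for all real $z$,
\begin{equation}\label{duality}
\E\big[e^{iz\int_0^1fdP}\big]=\E\Big[\exp\Big(iz\int_0^tA\,dP-\frac{z^2}2\int_0^tB\,dX-\frac{z^2}2C\Big)\Big].
\end{equation}
For the impulse scheme, the same holds without $C$. Moreover, $b=A^2+B$ satisfies
\begin{equation}\label{bbound}
\|b(s)\|_2\le c(t-s)^{-\beta}.
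\end{equation}
\end{lemma}

\begin{proof}
We argue by backward induction, starting from $(f,0,0)$ at $t=1$. Let $(A',B',C')$ be the triple at time $t+\Delta$, and put $b'=A'^2+B'$. Given this triple and $\F_t$, the increments of $P$ on $(t,t+\Delta]$ are Gaussian and those of $X$ are deterministic. Integrating them out produces the factor $\exp(-\frac{z^2}2\int_t^{t+\Delta}b'(v)Q_t(v)dv)$.

Conditionally on the triple, let $\mathcal W$ be an independent Gaussian white noise on $(0,\infty)$ with intensity
$$\pi(dy)=\Big(\int_t^{t+\Delta}b'(v)e_y(v-t)dv\Big)\nu_*(dy).$$
The contribution of the last term of \eqref{Q} is $\exp(-\frac{z^2}2\eta\int(Z^y_t)^2\pi(dy))$. It is the average over $\mathcal W$ of $\exp(iz\sqrt\eta\int Z^y_t\,\mathcal W(dy))$, where the exponent is now linear in $P$. Thus \eqref{duality} holds with
\begin{align}
A(s)&=A'(s)+\sqrt\eta\int e^{-y(t-s)}\,\mathcal W(dy),\nonumber\\
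B(s)&=B'(s)+(1-\eta)\int_t^{t+\Delta}b'(v)G(v-t,t-s)dv,\label{rec}\\
C&=C'+\int_t^{t+\Delta}b'(v)\Psi(v-t)dv.\nonumber
\end{align}
By \eqref{bbound} for $b'$, we have $\E[b(s)]=O((t-s)^{-\alpha})$ for fixed $\Delta$. So the integrals exist, and the integrations in $\mathcal W$ and $P$ may be exchanged.

Finally, apply \eqref{duality} to the impulse scheme with $t_0=t$ and jump at time $s$. It shows that $A(s)+\sqrt{B(s)}\mathcal N$ has the law of $f(s)+\int_t^1fdP$. The fourth moment of the first variable is at least $\E[b(s)^2]$. That of the second is at most $c(t-s)^{-2\beta}$, by BDG and Lemma \ref{impulse}.
\end{proof}

Now fix dyadic times $t_0<t_1$ and put $I=(t_0,t_1]$. Let $P$ be a solution, and let $(P',X')$ agree with $(P,X)$ until $t_0$ and follow the scheme afterwards. On $I$, the measures $dX$ and $dX'$ have the same conditional mean $\xi_{t_0}(v)dv$. The next lemma says that the third moments of the two prices also agree in the limit.

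\begin{lemma}\label{third}
For small $\eta$, as $\Delta\to0$,
$$\E\Big[H\Big(\int_IA\,dP\int_Ib\,dX-\int_IA\,dP'\int_Ib\,dX'\Big)\Big]\to0,$$
uniformly over $\F_{t_0}$-measurable variables $H$ and deterministic functions $A$ and $b$, all bounded by one in modulus.
\end{lemma}

\begin{proof}
Both processes satisfy \eqref{Eg}, with $g_v(s,r)=G(v-s,r)$ for $P$ and with the delayed kernel for $P'$. We first treat them together. Let $L_s(v)=2\eta\int_0^sg_v(s,\frac{s-u}2)dP_u$, defined as a sum over dyadic lags. Since $\alpha<\beta<1$,
\begin{equation}\label{weight}
\int_0^\infty x^{-\beta}G(x,r)dx\le cr^{-\beta}.
\end{equation}
Together with \eqref{osc} and \eqref{unif}, this gives
\begin{equation}\label{finite}
\E\iint_{s<v}(v-s)^{-\beta}|L_s(v)|\,dv\,dX_s\le c\sum_rr^{-\beta}\sum_{J\in\D_r}\|\omega(J)\|_2\|X(J)\|_2\le c\sum_rr^{1/2-\beta-\theta}<\infty .
\end{equation}
Hence the measure $\Theta(ds,dv)=\E[HL_s(v)dX_s]\,dv$ on $\{t_0<s<v\le t_1\}$ has a finite norm
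$$\|\Theta\|=\iint(v-s)^{-\beta}|\Theta|(ds,dv).$$
By \eqref{Eg} and the It\^o isometry,
\begin{equation}\label{theta}
\E\Big[H\int_IA\,dP\int_Ib\,dX\Big]=\iint A(s)b(v)\,\Theta(ds,dv),
\end{equation}
first for indicators of intervals and then for bounded functions.

We claim that $\Theta$ solves a closed linear equation. Split the integral defining $L_s(v)$ at $u=t_0$. The first part, $L^0_s(v)$, is $\F_{t_0}$-measurable. It contributes
$$\Theta^0(ds,dv)=\E[HL^0_s(v)\xi_{t_0}(s)]\,ds\,dv .$$
For the second part, \eqref{theta} and Riemann sums give, for each $w>0$, the following identity of measures in $s$:
$$\E\big[H(P_{(s-w)\vee t_0}-P_{t_0})\,dX_s\big]=\int_{u\le s-w}\Theta(du,ds).$$
After removal of the small lags, the kernel is a mixture of the indicators $\one_{u\le s-w}$. We mix over $w$, and then restore the small lags using \eqref{weight} and \eqref{finite}. We obtain
$$\Theta=\Theta^0+\mathcal K\Theta,\qquad(\mathcal K\Theta)(ds,dv)=2\eta\int_{u\in(t_0,s)}g_v\Big(s,\frac{s-u}2\Big)\Theta(du,ds)\,dv .$$
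By \eqref{weight}, the norm of the operator $\mathcal K$ is at most $c\eta\le1/2$. Writing primes for the objects attached to $P'$, we deduce that
$$\|\Theta-\Theta'\|\le2\|\Theta^0-\Theta'^0\|+2\|(\mathcal K-\mathcal K')\Theta\| .$$

As $\Delta\to0$, the delayed kernel converges pointwise to $G(v-s,r)$ and is dominated by it. Also $|\Theta|\le\E[|L_s(v)|dX_s]dv$, a measure which depends neither on $H$ nor on $\Delta$. So the last term tends to zero uniformly in $H$. For the other term, the It\^o isometry shows that $\|L^0_s(v)-L'^0_s(v)\|_2$ tends to zero and is at most $c(v-s)^{-1/2}$. Moreover $\|\xi_{t_0}(s)\|_2\le c(s-t_0)^{-\theta}$. Since $\beta<1/2$, dominated convergence applies again. The result now follows from \eqref{theta}.
\end{proof}

We can now prove \eqref{goal}. Fix a dyadic $\ell\ge\Delta$. Let $\Phi_j$ be the value of $\E[e^{i\int_0^1fdP}]$ for the process which follows the solution until $j\ell$ and the scheme afterwards. We have to compare $\Phi_0$ with $\Phi_{1/\ell}$. Take $t_0=j\ell$ and $t_1=t_0+\ell$, and apply Lemma \ref{dual} at time $t_1$ to the two processes. This gives
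$$\Phi_{j+1}-\Phi_j=\E\big[H\big(e^{iU-V/2}-e^{iU'-V'/2}\big)\big],\qquad U=\int_IA\,dP,\quad V=\int_IB\,dX,$$
with $U'$ and $V'$ defined in the same way from $P'$. Here $|H|\le1$, and $H$ depends only on $(A,B,C)$ and on the common path up to $t_0$. Since $V\ge0$,
$$e^{iU-V/2}=1+iU-\tfrac12(U^2+V)-\tfrac i6(U^3+3UV)+O(U^4+V^2).$$
We condition on $\F_{t_0}$ and on the triple, and consider the terms in turn.

The variable $U$ is centered, and $U^2+V$ has conditional mean $\int_Ib\,\xi_{t_0}$. Both facts hold for $P'$ as well, so these terms cancel.

By It\^o's formula, $U^3+3UV$ has the same conditional mean as $3\int_IA\,dP\int_Ib\,dX$. Replace $A$ by $A\one_{|A|\le n}$ and $b$ by $b\one_{b\le n}$. By \eqref{bbound} and $2\beta<1$, this changes the first factor by $O(1/n)$ in $L^2$ and the second by $O(1/n)$ in $L^1$. The two factors are bounded in $L^4$ and $L^2$ respectively, by \eqref{remainder} below. So the change in the product tends to zero in $L^1$ as $n\to\infty$, uniformly in $\Delta$. Lemma \ref{third}, applied conditionally on the triple, now shows that the difference of the third order terms tends to zero with $\Delta$.

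For the remainder we use BDG, the independence of $b$ and $X$, and the bounds \eqref{bbound} and \eqref{unif}. For either process,
\begin{equation}\label{remainder}
\E[U^4+V^2]\le c\,\E\Big[\Big(\int_Ib\,dX\Big)^2\Big]\le c\,\Big\|\int_I(t_1-s)^{-\beta}dX_s\Big\|_2^2\le c\ell^{2(1-\theta-\beta)}=c\ell^{1+2\theta}.
\end{equation}

Summing over the $1/\ell$ blocks, we get $\limsup_{\Delta\to0}|\Phi_{1/\ell}-\Phi_0|\le c\ell^{2\theta}$. The left side does not depend on $\ell$, so \eqref{goal} follows. \qed

\subsection{Proof of Theorem \ref{sing}}

Let $I=(t,t']$. By \eqref{E}, $X(I)$ is the sum of $\int_I\xi_t$ and of a stochastic integral over $I$. The latter vanishes on the event $\{X(I)=0\}$, while $\xi_t>0$ by Lemma \ref{positive}. Hence $X(I)>0$ almost surely, and $X$ is strictly increasing.

Fix $v\in(0,1]$. The martingale $\xi_t(v)$ is positive, so $\xi^*=\sup_{t<v}\xi_t(v)$ is finite. Let $v-t\in[\ell/2,\ell]$, and keep only the values $y\in[1/\ell,2/\ell]$ in the last term of \eqref{Q}. On this range $e_y(v-t)y^\alpha$ is bounded below, so
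$$\ell\int_{1/\ell}^{2/\ell}(Z^y_t)^2dy\le c\ell\,\xi^*/\eta .$$
We average the identity $P_{t'}-P_t=Z^y_{t'}-Z^y_t+y\int_t^{t'}Z^y_sds$ over the same values of $y$. It follows that the oscillation of $P$ on $[v-\ell,v-\ell/2]$ is at most $c(\ell\xi^*/\eta)^{1/2}$. Summing over scales and using Fubini's theorem, we find that almost surely, for Lebesgue almost every $v$,
\begin{equation}\label{slow}
|P_v-P_{v-\ell}|=O(\sqrt\ell)\qquad\text{as }\ell\to0 .
\end{equation}

On the other hand, $P_t=W_{X_t}$ for a Brownian motion $W$, and $X$ maps the measure $dX$ to Lebesgue measure on $[0,X_1]$. The law of the iterated logarithm holds for $W$ at almost every time. Hence, for $dX$-almost every $v$,
$$\limsup_{\ell\to0}\frac{|P_v-P_{v-\ell}|}{\sqrt{X_v-X_{v-\ell}}}=\infty .$$
This is incompatible with \eqref{slow} at a point where $X$ has a finite positive derivative. So the absolutely continuous part of $dX$ is zero. \qed

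\subsection{Proof of Theorem \ref{multi}(i) and Corollary \ref{lognormal}}

Take $\eta$ small enough for \eqref{unif} to hold with $p=q$. With the convention $\xi_t=\Psi$ for $t\le0$, set
$$m(\ell)=\|\xi_{v-\ell}(v)\|_q .$$
This function is non-increasing. By Lemma \ref{positive}, $x\mapsto\xi_t(t+x)$ is a positive mixture of the functions $e_y$, $y\ge0$, since $e_0=\Psi$. It therefore satisfies the conclusions of Proposition \ref{kernel}(iii), with deterministic bounds. We first show that $m(\ell)$ controls all the increments of $X$ before $v$.

\begin{lemma}\label{control}
For small $\eta$, and all $\ell\le v$, $s\le v$ and $x>0$,
$$\|X((s-x,s])\|_q\le c\,m(\ell)\,x\Big(1\vee\frac{\ell+v-s}x\Big)^\theta .$$
\end{lemma}

\begin{proof}
For fixed $\ell$, let $\Lambda$ be the smallest constant which can replace $c\,m(\ell)$. It is finite by \eqref{unif}. Given $s$ and $x$, put $I=(s-x,s]$ and $h=2(\ell+v-s+x)$. Then $\E[X(I)|\F_{v-h}]\le cx\,\xi_{v-h}(v)$. This follows from Proposition \ref{kernel}(iii) if $h<v$, and from the monotonicity of $\Psi$ otherwise. The norm of this conditional mean is thus at most $cx\,m(\ell)$. The rest of $X(I)$ is $2\eta\I(G_I\one_{(v-h,s]})$, whose norm is at most $c\eta\Lambda x(h/x)^\theta$ by Lemma \ref{local}. Hence $\Lambda\le c\,m(\ell)+c\eta\Lambda$.
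\end{proof}

Consequently, Lemma \ref{local} applies on $J_0=(v-h,v]$, for any $h\ge\ell$, with $\Lambda=c\,m(\ell)$.

We now compare $m=m(\ell)$ with $m(2\ell)$. Let $n$ be a large integer. In this proof, $o(1)$ denotes a deterministic quantity which can be made arbitrarily small by taking first $n$ large, and then $\eta$ and $\ell$ below thresholds depending on $n$. Put $t_0=v-n^2\ell$ and $\Xi=\xi_{t_0}(v)$.

Let $w\in[v-5n\ell,v]$. Proposition \ref{kernel}(iii) gives $|\xi_{t_0}(w)-\Xi|\le o(1)\Xi$. For $t_0\le t\le w-\ell/n$, Lemma \ref{local} gives $\|\xi_t(w)-\xi_{t_0}(w)\|_q\le c\eta n^{3\theta}m$. The same two steps apply to $X((v-\ell,v])/\ell$. Therefore
\begin{equation}\label{close}
\|\xi_t(w)-\Xi\|_q=o(1)m,\qquad\|\Psi(v)Y_\ell-\Xi\|_q=o(1)m .
\end{equation}
In particular, $\|\Xi\|_q$ and $\Psi(v)\|Y_\ell\|_q$ are both equal to $(1+o(1))m$.

Let $D=\xi_{v-\ell}(v)-\xi_{v-2\ell}(v)$. It is a martingale increment, and $\|D\|_q\le c\eta m$ by Lemma \ref{local}. Taylor's formula and H\"older's inequality give
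\begin{equation}\label{taylor}
m(\ell)^q-m(2\ell)^q=\frac{q(q-1)}2\,\E\big[\xi_{v-2\ell}(v)^{q-2}D^2\big]+o(1)\eta^2m^q .
\end{equation}
Let $\tilde D=\int_{v-2\ell}^{v-\ell}\tilde L_sdP_s$ be the part of $D$ made of the terms with $\ell/n\le r\le n\ell$. By Lemma \ref{local}, $\|D-\tilde D\|_q\le c\eta n^{-\theta}m$. By \eqref{osc} and Lemma \ref{control},
$$\|\tilde L_s\|_{2q}\le c\eta\sum_rr^{-\alpha}(\ell+r)^{\alpha-1}\big(mr(1\vee\ell/r)^\theta\big)^{1/2}\le c\eta\sqrt{m/\ell}.$$
Cut $(v-2\ell,v-\ell]$ into intervals $J$ of length $\ell/n$, and put $t(s)=\inf J-\ell/n$ for $s\in J$. Then $\tilde L_s$ is $\F_{t(s)}$-measurable, and it involves only increments of $P$ after $v-5n\ell$. We write $\simeq$ for equality up to $o(1)\eta^2m^q$. By \eqref{close}, H\"older's inequality and the It\^o isometry,
\begin{align*}
\E\big[\xi_{v-2\ell}(v)^{q-2}D^2\big]&\simeq\E\big[\Xi^{q-2}\tilde D^2\big]
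=\int_{v-2\ell}^{v-\ell}\E\big[\Xi^{q-2}\tilde L_s^2\,\xi_{t(s)}(s)\big]ds
\simeq\int_{v-2\ell}^{v-\ell}\E\big[\Xi^{q-1}\tilde L_s^2\big]ds\\
&=4\eta^2\int_{v-2\ell}^{v-\ell}\int G\Big(v-s,\frac{s-u}2\Big)^2\E\big[\Xi^{q-1}\xi_{t_0}(u)\big]du\,ds\simeq\gamma\, m^q\log2 .
\end{align*}
The integral in $u$ runs over the retained lags, and the last step uses Proposition \ref{kernel}(i) and \eqref{gamma}. Inserting this in \eqref{taylor}, we obtain
$$\log m(\ell)^q-\log m(2\ell)^q=\Big(\frac{q(q-1)}2+o(1)\Big)\gamma\log2 .$$

Choose $n$, $\eta_1$ and $\ell_1$ so that all the terms $o(1)$ are small compared with $\varepsilon$. For $\ell\le\ell_1$, we sum the last identity over the scales $\ell,2\ell,\dots$, until we reach a scale $\ell'\in(\ell_1,2\ell_1]$. By \eqref{unif}, $|m(\ell')-\Psi(v)|\le c\eta\ell_1^{-\theta}$. We decrease $\eta_1$ so that this error and $\gamma\log(1/\ell_1)$ are also small. Since $\Psi(v)\|Y_\ell\|_q=(1+o(1))m(\ell)$, Theorem \ref{multi}(i) follows.

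In the regime of Corollary \ref{lognormal}, we get $\E[Y_\ell^q]\to e^{\sigma^2q(q-1)/2}$ for every $q\ge2$. Under the law tilted by $Y_\ell^3$, the moment generating function of $\log Y_\ell$ thus converges near zero to that of a Gaussian law. Removing the tilt, we find that $\E[F(Y_\ell)]\to\E[F(e^{\sigma\mathcal N-\sigma^2/2})]$ for every continuous $F$ with compact support in $(0,\infty)$. The limit is a probability measure on $(0,\infty)$, so the corollary follows. \qed

\subsection{Proof of Theorem \ref{multi}(ii)}

Let $\kappa=0$ and $h\in(0,1]$. The functions $G$ and $\Psi$ are homogeneous, so $(h^{-(1+\alpha)/2}P_{ht})_t$ solves \eqref{E}. By uniqueness it has the law of $P$. It is therefore enough to treat $v=1$. Put $F(\ell)=\E[X((1-\ell,1])^q]$. By BDG and Doob's inequality, the moment of order $2q$ of an increment of $P$ is comparable to the moment of order $q$ of the same increment of $X$.

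Let $\ell,\ell'\le1/2$ be dyadic. We apply Lemma \ref{dual} to $P^\Delta$, with $t=1-\ell$ and $f=\one_{(1-\ell\ell',1]}$. It shows that $P^\Delta_1-P^\Delta_{1-\ell\ell'}$ has the law of
$$\int_0^tA\,dP^\Delta+\Big(\int_0^tB\,dX^\Delta+C\Big)^{1/2}\mathcal N .$$
Applied to a path which vanishes on $[0,t]$, the same lemma shows that $\sqrt C\mathcal N$ has the law of $P^\Delta_\ell-P^\Delta_{\ell-\ell\ell'}$. Since $G(x,r)\ge\phi_*(x+r)\Psi(x)$, the recursion \eqref{rec} gives $B(s)\ge\frac12\phi_*(2\ell)C$ for $s\in[t-\ell,t)$. Adding a constant to a centered Gaussian variable does not decrease its absolute moments. Hence
$$\E\big[|P^\Delta_1-P^\Delta_{1-\ell\ell'}|^{2q}\big]\ge\frac{\ell^{-(1+\alpha)q}}c\,\E\big[|P^\Delta_t-P^\Delta_{t-\ell}|^{2q}\big]\,\E\big[|P^\Delta_\ell-P^\Delta_{\ell-\ell\ell'}|^{2q}\big].$$
We let $\Delta\to0$, using \eqref{goal} and the bound \eqref{unif} with $p=q+1$. By self-similarity, the result is $F(\ell\ell')\ge F(\ell)F(\ell')/c$. Moreover $F$ is monotone and $\ell^q/c\le F(\ell)\le c$. Fekete's lemma shows that $\log F(\ell)/\log\ell$ has a finite limit $\zeta(q)$. Its expansion follows from part (i). \qed

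\appendix

\section{Technical appendix}

\subsection{Proof of Proposition \ref{kernel}}

Let $\psi_0(x)=x^{\alpha-1}/\Gamma(\alpha)$. The function $z\mapsto E_{\alpha,\alpha}(-z)$ is positive and decreasing, see \cite{hms}. So $\psi/\psi_0$ is continuous, takes values in $(0,1]$, and tends to one at the origin. It is therefore enough to prove (i) and (iii) for $\kappa=0$.

The change of variable $w=(x-z)/(z+r)$ gives
\begin{equation}\label{explicit}
\alpha\int_0^x(x-z)^{\alpha-1}(z+r)^{-1-\alpha}dz=\frac{x^\alpha}{r^\alpha(x+r)},
\end{equation}
which proves (i). Next, $e_y(x)$ is proportional to $x^\alpha h(xy)$, where $h(z)=\int_0^1(1-w)^{\alpha-1}e^{-2zw}dw$. We have $h(z)\ge1/(c(1+z))$ and $|h'(z)|\le c/(1+z)^2$. Thus $|x\,\partial_x\log e_y(x)|\le c$, which proves (iii).

For (ii), we start from
$$\psi(x+h)=\int_0^h\psi(w)G(x,h-w)dw .$$
Indeed, the Laplace transforms of the two sides in $(x,h)$, at $(z,z')$, are
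$$\frac{\widehat\psi(z')-\widehat\psi(z)}{z-z'}\qquad\text{and}\qquad\widehat\psi(z)\widehat\psi(z')\,\frac{z^\alpha-z'^\alpha}{z-z'},$$
and these are equal. By Fubini's theorem, every non-negative function $g$ then satisfies
$$(\psi*g)(x+h)=\int_0^x\psi(x-z)g(h+z)dz+\int_0^h(\psi*g)(w)G(x,h-w)dw .$$
It remains to take $g=\phi_*(\cdot+r)$ and $g=1$. \qed

\subsection{The Hawkes process and its kernels}

\begin{lemma}\label{GT}
We have $G^T(x,r)\le c(r+1/T)^{-\alpha}(x+r+1/T)^{\alpha-1}$, with $c$ depending only on $\phi$. Moreover $\Psi^T\to\Psi$ uniformly on $[0,1]$, and $G^T\to G$ uniformly on $[0,1]\times[r_1,1]$ for every $r_1>0$.
\end{lemma}

\begin{proof}
Assumption \ref{h1} gives $1-\widehat\phi(z)\sim\delta z^\alpha$ as $z\to0$, and $\phi(x)\le c(1+x)^{-1-\alpha}$. A mixture of exponential laws has a decreasing failure rate, and the renewal function of such a law is concave \cite{brown}. So $\rho=\sum_{j\ge1}\phi^{*j}$ is non-increasing, with $\rho(0)=\phi(0)$. For $x\ge1$,
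$$x\rho(x)\le\int_0^x\rho\le\frac{e}{1-\widehat\phi(1/x)}\le cx^\alpha .$$
Hence $\psi^T(x)\le\rho(x)\le c(1+x)^{\alpha-1}$, and the bound on $G^T$ follows from \eqref{explicit}.

The Laplace transform of the measure $d\Psi^T$, including its atom at zero, is $\delta T^{-\alpha}/(1-a_T\widehat\phi(z/T))$. It tends to $1/(\kappa+z^\alpha)$, as in \cite{jr16}. So $\Psi^T\to\Psi$, uniformly by monotonicity. Finally,
$$G^T(x,r)=a_T\int_{[0,x]}\delta^{-1}T^{1+\alpha}\phi\big(T(x-z+r)\big)\,d\Psi^T(z),$$
and the integrand converges uniformly to $\phi_*(x-z+r)$ for $r\ge r_1$.
\end{proof}

\begin{lemma}\label{noexp}
For fixed $T$ and $t$, the variable $N^T_t$ has finite moments of all orders.
\end{lemma}

\begin{proof}
Stop the process at its $n$-th jump, and set the intensity to zero afterwards. Let $p\ge2$. By \eqref{model}, Minkowski's inequality and BDG, $\|\lambda^T_t\|_p\le\mu_T+c\,\phi(0)\|N^T_t\|_p$. Also $\|M^T_t\|_p\le c\|N^T_t\|_p^{1/2}$, so that $\|N^T_t\|_p\le c+2\int_0^t\|\lambda^T_s\|_pds$. Gronwall's lemma gives a bound which does not depend on $n$.
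\end{proof}

\begin{thebibliography}{99}

\bibitem{aj} E.~Abi Jaber. Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$-kernels. {\em Bernoulli}, 27, 2021.

\bibitem{alp} E.~Abi Jaber, M.~Larsson, and S.~Pulido. Affine Volterra processes. {\em Ann. Appl. Probab.}, 29, 2019.

\bibitem{bdhm} E.~Bacry, S.~Delattre, M.~Hoffmann, and J.-F. Muzy. Some limit theorems for Hawkes processes and application to financial statistics. {\em Stochastic Process. Appl.}, 123, 2013.

\bibitem{bdm} E.~Bacry, J.~Delour, and J.-F. Muzy. Multifractal random walk. {\em Phys. Rev. E}, 64, 2001.

\bibitem{bdb} P.~Blanc, J.~Donier, and J.-P. Bouchaud. Quadratic Hawkes processes for financial prices. {\em Quant. Finance}, 17, 2017.

\bibitem{bb} L.~Borland and J.-P. Bouchaud. On a multi-timescale statistical feedback model for volatility fluctuations. {\em J. Investment Strategies}, 1, 2011.

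\bibitem{bj} A.~Bourdon and T.~Jeannin. Moments in rough Bergomi and boundary attainment in rough Heston. arXiv:2606.07482, 2026.

\bibitem{brown} M.~Brown. Bounds, inequalities, and monotonicity properties for some specialized renewal processes. {\em Ann. Probab.}, 8, 1980.

\bibitem{csz} F.~Caravenna, R.~Sun, and N.~Zygouras. The critical 2d stochastic heat flow. {\em Invent. Math.}, 233, 2023.

\bibitem{djr} A.~Dandapani, P.~Jusselin, and M.~Rosenbaum. From quadratic Hawkes processes to super-Heston rough volatility models with Zumbach effect. {\em Quant. Finance}, 21, 2021.

\bibitem{er} O.~El Euch and M.~Rosenbaum. The characteristic function of rough Heston models. {\em Math. Finance}, 29, 2019.

\bibitem{fs} V.~Filimonov and D.~Sornette. Self-excited multifractal dynamics. {\em Europhys. Lett.}, 94, 2011.

\bibitem{fgw} M.~Friesen, S.~Gerhold, and K.~Wiedermann. Boundary behaviour of the Volterra square-root process. arXiv:2606.07290, 2026.

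\bibitem{gjr} J.~Gatheral, T.~Jaisson, and M.~Rosenbaum. Volatility is rough. {\em Quant. Finance}, 18, 2018.

\bibitem{hhwx} P.~Hager, U.~Horst, T.~Wagenhofer, and W.~Xu. Microstructural foundation of rough log-normal volatility models. Preprint, 2026.

\bibitem{hbb} S.~J. Hardiman, N.~Bercot, and J.-P. Bouchaud. Critical reflexivity in financial markets: a Hawkes process analysis. {\em Eur. Phys. J. B}, 86, 2013.

\bibitem{hms} H.~J. Haubold, A.~M. Mathai, and R.~K. Saxena. Mittag-Leffler functions and their applications. {\em J. Appl. Math.}, 2011.

\bibitem{hawkes} A.~G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. {\em Biometrika}, 58, 1971.

\bibitem{hxz} U.~Horst, W.~Xu, and R.~Zhang. Convergence of heavy-tailed Hawkes processes and the microstructure of rough volatility. arXiv:2312.08784, 2023.

\bibitem{huber} F.~Huber. Pathwise non-uniqueness of the rough CIR and the rough Heston model. arXiv:2612.01310, 2026.

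\bibitem{js} J.~Jacod and A.~N. Shiryaev. {\em Limit theorems for stochastic processes}. Springer, second edition, 2003.

\bibitem{jr15} T.~Jaisson and M.~Rosenbaum. Limit theorems for nearly unstable Hawkes processes. {\em Ann. Appl. Probab.}, 25, 2015.

\bibitem{jr16} T.~Jaisson and M.~Rosenbaum. Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes. {\em Ann. Appl. Probab.}, 26, 2016.

\bibitem{jusselin} P.~Jusselin and M.~Rosenbaum. No-arbitrage implies power-law market impact and rough volatility. {\em Math. Finance}, 30, 2020.

\bibitem{kahane} J.-P. Kahane. Sur le chaos multiplicatif. {\em Ann. Sci. Math. Qu\'ebec}, 9, 1985.

\bibitem{mfc} B.~Mandelbrot, A.~Fisher, and L.~Calvet. A multifractal model of asset returns. Cowles Foundation Discussion Paper 1164, 1997.

\bibitem{neuman} E.~Neuman. Pathwise nonuniqueness in the rough Heston model. arXiv:2612.02277, 2026.

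\bibitem{nr} E.~Neuman and M.~Rosenbaum. Fractional Brownian motion with zero Hurst parameter: a rough volatility viewpoint. {\em Electron. Commun. Probab.}, 23, 2018.

\bibitem{sentana} E.~Sentana. Quadratic ARCH models. {\em Rev. Econom. Stud.}, 62, 1995.

\bibitem{tsai} L.-C. Tsai. Stochastic heat flow by moments. arXiv:2410.14657, 2024.

\bibitem{tsay} R.~S. Tsay. Conditional heteroscedastic time series models. {\em J. Amer. Statist. Assoc.}, 82, 1987.

\bibitem{wmb} P.~Wu, J.-F. Muzy, and E.~Bacry. From rough to multifractal volatility: the log S-fBM model. {\em Physica A}, 604, 2022.

\bibitem{zl} G.~Zumbach and P.~Lynch. Heterogeneous volatility cascade in financial markets. {\em Physica A}, 298, 2001.

\end{thebibliography}

\end{document}
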